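\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\p}{{\mathbb P}}
\newcommand{\piii}{{{\mathbb P}^3}}
\newcommand{\sce}{\mathscr{E}}
\newcommand{\scg}{\mathscr{G}}
\newcommand{\sch}{\mathscr{H}}
\newcommand{\sci}{\mathscr{I}}
\newcommand{\scl}{\mathscr{L}}
\newcommand{\scn}{\mathscr{N}}
\newcommand{\sco}{\mathscr{O}}
\newcommand{\scq}{\mathscr{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
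\newcommand{\step}[1]{\par\vskip2mm\noindent{\bf #1.}\quad}

\begin{document}

\title[General stable bundles on ${\mathbb P}^3$]{Global generation and
syzygies of general stable vector bundles on ${\mathbb P}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a rank $r \geq 2$. Consider Chern classes on the projective 3-space whose
discriminant is large and whose normalized third Chern class is, in absolute
value, at most half of the discriminant. We construct a generically smooth
component of the moduli space of stable bundles with these classes and
determine the cohomology, the minimal free resolution and the globally
generated twists of its general member. The cohomology is natural, the
resolution has no ghost terms, and a twist is globally generated exactly when
it has at least $r+3$ independent sections. For $r = 2$ this proves, for large
$c_2$, the conjecture of Hartshorne and Hirschowitz on the resolution of
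general instanton bundles. The proof degenerates the bundle to a direct sum of
ideal sheaves of general lines and points.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The starting point of this paper is the classification, by Anghel, Coand\u{a}
and Manolache \cite{acm}, of globally generated vector bundles with $c_1 = 5$
on $\piii$. The bundles listed in their main theorem have no higher cohomology.
Several of them are general members of families of stable bundles, and their
global generation is established by a separate construction for each set of
Chern classes. One would like to know, for any rank and any $c_1$, when a
general stable bundle is globally generated, and what its cohomology and
syzygies are. On $\p^2$ these questions are well understood: see G\"{o}ttsche
and Hirschowitz \cite{gh}, Bertram, Goller and Johnson \cite{bgj}, and Coskun
and Huizenga \cite{ch}. We answer them on $\piii$ when the discriminant is
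large.

For a rank $r$ and Chern classes $c_1, c_2, c_3$, the numbers
\[
\Delta := c_2 - \frac{r-1}{2r}c_1^2\, ,\qquad
\Theta := c_3 - \frac{r-2}{r}c_1c_2 + \frac{(r-1)(r-2)}{3r^2}c_1^3
\]
are unchanged by twisting. The Hilbert polynomial is
\begin{equation}\label{E:rr}
P(t) = \frac{r}{6}(x^3 - x) - \Delta x + \frac{\Theta}{2}\, ,\quad
\text{where } x = t + 2 + \frac{c_1}{r}\, .
\end{equation}
Let $\tau$ be the least integer such that $P(t) > 0$ for all integers
$t \geq \tau$. For a bundle $E$ with these invariants, the numbers
$e_p := \chi(E \otimes \Omega^p(\tau + p))$ are
\begin{gather*}
e_0 = P(\tau)\, ,\quad e_1 = 4P(\tau) - P(\tau + 1)\, ,\\
e_2 = 4P(\tau - 1) - P(\tau - 2)\, ,\quad e_3 = P(\tau - 1)\, .
\end{gather*}
Put $e^+ := \max(e,0)$ and $e^- := \max(-e,0)$. Our main result reads:

\begin{thm}\label{T:main}
For every $r \geq 2$ there is a constant $\Delta_0(r)$ with the following
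property. Let $c_1, c_2, c_3$ be integers with $c_3 \equiv c_1c_2 \pmod 2$, and
with $c_3 = 0$ if $r = 2$. Assume that
\[
\Delta \geq \Delta_0(r) \quad \text{and} \quad |\Theta| \leq \Delta/2\, .
\]
Then the moduli space of stable rank $r$ vector bundles on $\piii$ with these
Chern classes has a generically smooth irreducible component, of dimension
$4r\Delta - r^2 + 1$, whose general member $E$ satisfies$\, :$
\begin{enumerate}
\item[(i)] $E(t)$ is globally generated if and only if
$\h^0(E(t)) \geq r + 3$$\, ;$
\item[(ii)] for every $t$, at most one of the groups $\tH^i(E(t))$ is
nonzero$\, ;$
\item[(iii)] the minimal free resolution of $E(\tau)$ has the form
\[
0 \ra \begin{matrix} e_2^+\sco(-2)\\ \oplus\\ e_3^-\sco(-3)\end{matrix}
\lra \begin{matrix} e_1^+\sco(-1)\\ \oplus\\ e_2^-\sco(-2)\end{matrix}
\lra \begin{matrix} e_0\sco\\ \oplus\\ e_1^-\sco(-1)\end{matrix}
\lra E(\tau) \ra 0\, .
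\]
\end{enumerate}
\end{thm}

In this range, the existence problem for globally generated bundles without
higher cohomology is thus decided by a single inequality.

\begin{cor}\label{C:main}
Let $r, c_1, c_2, c_3$ be as in Theorem~\emph{\ref{T:main}}, with $c_1 \geq 0$.
There exists a globally generated rank $r$ vector bundle on $\piii$ with these
Chern classes and without higher cohomology if and only if
\[
\binom{c_1+3}{3} - \frac{(c_1+4)c_2}{2} + \frac{c_3}{2} \geq 4\, .
\]
When it exists, it can be chosen stable.
\end{cor}

The theorem is the conjunction of Prop.~\ref{P:reduction}, Prop.~\ref{P:r3} and
Prop.~\ref{P:r2}. For $r = 2$, item (ii) is a theorem of Hartshorne and
Hirschowitz \cite{hh2}. Item (iii) was conjectured by them in that rank, and
verified for certain values of $c_2$ by Rahavandrainy \cite{ra1}, \cite{ra2}.
If $r = 2$ and $c_1 = 0$, our component is the one containing the 't~Hooft
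instantons (Remark~\ref{R:thooft}). The global generation of general instantons
of charge 3 and 4 was studied by Gruson and Skiti and by Chiodera and Ellia; see
\cite{acm4}. We know of no earlier result of the type (i), nor, for $r \geq 3$,
of results of the types (ii) and (iii) covering such a range of Chern classes.

Some lower bound on $\Delta$ is needed. The general 4-instanton violates (i)
(see \cite{acm4}), and rank 2 bundles with $c_1 = -1$, $c_2 = 4$ violate (ii)
(see \cite{hh2}). We have not computed $\Delta_0(r)$, and the value given by
our proof is large. In particular, the theorem does not reach the case
$(c_1,c_2,c_3) = (5,12,0)$ left open in \cite{acm}.

Here is the idea of the proof. We obtain $E$ by deforming the kernel of an
epimorphism from a split bundle onto a line bundle on a rational curve. Such
kernels appear, for instantons, in the work of Jardim, Markushevich and
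Tikhomirov \cite{jmt}. We break the curve into lines, painted in $r$ colours,
and let the degree of the line bundle concentrate at points. Each point receives
a colour \emph{different from that of the line carrying it}. The kernel becomes
a direct sum of $r$ twisted ideal sheaves, one for each colour, and the lines
and points of a single colour are in general position. (A degeneration to a
direct sum, namely to $\sco(-1) \oplus \sci_X(1)$, is already used in
\cite{hh2}.) As in Id\`{a} \cite{ida} and Hirschowitz and Simpson \cite{hs},
item (iii) then becomes an interpolation problem for twisted differential forms.
We solve it by showing that the forms vanishing on general lines satisfy a
semistability condition: a destabilizing subsheaf would not depend on the
lines, so it would be homogeneous. This symmetry argument is modelled on the
stationarity lemma of Blomenhofer and Casarotti \cite{bc}, which goes back to
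{\AA}dlandsvik and Nenashev.

Section~\ref{S:prelim} recalls the two theorems about general lines that we
use. Section~\ref{S:forms} solves the interpolation problem and
Section~\ref{S:component} constructs the component. The degenerations are
carried out in Sections~\ref{S:r3} and \ref{S:r2}. Three elementary lemmata are
deferred to Appendix~\ref{A:aux}.

\vskip2mm

\noindent
{\bf Notation.}\quad (i) The ground field $k$ is algebraically closed of
characteristic 0, and $S := k[x_0, \ldots , x_3]$. We write $\sco$ and
$\Omega^p$ for $\sco_\piii$ and $\Omega^p_\piii$, and $m\scg$ for the direct
sum of $m$ copies of $\scg$. Stability means slope stability.

(ii) For a closed subscheme $Y$ of $\piii$, $\sci_Y$ is its ideal sheaf and
$\scg_Y := \scg \otimes \sco_Y$. The ideal sheaf of a point $x$ is $\fm_x$.

(iii) A coherent sheaf $\scg$ on $\piii$ is \emph{good} if
$\tH^2(\scg) = \tH^3(\scg) = 0$ and $\h^0(\scg)\h^1(\scg) = 0$. It is
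\emph{strongly generated} if it is globally generated and $\tH^i(\scg) = 0$ for
$i > 0$. Both conditions are open in flat families.

(iv) The constants implied by $O(\cdot)$ depend at most on $r$.

\section{Preliminaries}\label{S:prelim}

Put $W_p(t) := \Omega^p(t+p)$, so that $W_0(t) = \sco(t)$ and
$W_3(t) = \sco(t-1)$. If $t \geq 1$ and $L$ is a line then
\begin{align*}
\h^0(W_1(t)) &= t(t+2)(t+3)/2\, , & W_1(t)_L &\simeq 2\sco_L(t) \oplus
\sco_L(t-1)\, ,\\
\h^0(W_2(t)) &= t(t+1)(t+3)/2\, , & W_2(t)_L &\simeq \sco_L(t) \oplus
2\sco_L(t-1)\, .
\end{align*}

\begin{thm}\label{T:lines}
Let $X \subset \piii$ be a general union of $a$ lines and let $t \geq 0$.

\emph{(a) (Hartshorne and Hirschowitz \cite{hh1})} The map
$\tH^0(\sco(t)) \ra \tH^0(\sco_X(t))$ has maximal rank.

\emph{(b) (Id\`{a} \cite{ida})} If $a \neq 4$, the map
$\tH^0(\sci_X(t)) \otimes S_1 \ra \tH^0(\sci_X(t+1))$ has maximal rank.
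\end{thm}

\begin{cor}\label{C:lines}
Let $X$ be as above, let $t \geq 5$, and put
\[
s_1(t) := \left\lfloor \frac{t(t+2)(t+3)}{6t+4} \right\rfloor ,\qquad
s_2(t) := \left\lfloor \frac{(t+1)(t+2)}{6} \right\rfloor .
\]
If $p \in \{1,2\}$ and $a \leq s_p(t)$ then $\tH^1(\sci_X \otimes W_p(t)) = 0$.
If $a \leq s_1(t)$ then $\sci_X(t)$ is strongly generated.
\end{cor}

\begin{proof}
For the vanishing statements one can add lines and assume that $a = s_p(t)$.
Let $p = 1$. Thm.~\ref{T:lines}(a) gives $\tH^1(\sci_X(t)) = 0$, so
$\tH^1(\sci_X \otimes W_1(t))$ is the cokernel of the map in
Thm.~\ref{T:lines}(b). This map is surjective because
$\chi(\sci_X \otimes W_1(t)) \geq 0$. Let $p = 2$. Then
$\tH^1(\sci_X(t-1)) = 0$, and the Koszul epimorphism $4\sco(t-1) \ra W_2(t)$
induces a surjection $\tH^0(4\sco_X(t-1)) \ra \tH^0(W_2(t)_X)$.

If $a \leq s_1(t)$, it follows that $\sci_X$ is $(t+1)$-regular and that
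$\tH^0(\sci_X(t+1)) = S_1\tH^0(\sci_X(t))$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{L:koszul}
Let $E$ be a $1$-regular vector bundle on $\piii$ with $\tH^0(E(-1)) = 0$. The
minimal free resolution of $M := \bigoplus_t \tH^0(E(t))$ has length at most
$2$, and its $p$-th term is
\[
\h^0(E \otimes W_p(0))\, S(-p) \oplus \h^1(E \otimes W_{p+1}(0))\, S(-p-1)\, .
\]
\end{lemma}

\begin{proof}
$M$ is $1$-regular, has depth $\geq 2$, and vanishes in negative degrees. So
$\mathrm{Tor}_p(M,k)$ lives in degrees $p$ and $p+1$. Compute it with the Koszul
complex. In degree $p$ one gets $\tH^0(E \otimes \Omega^p(p))$. In degree $p+1$
one gets the cokernel of
$\bigwedge^{p+1}S_1 \otimes \tH^0(E) \ra \tH^0(E \otimes \Omega^p(p+1))$, which
is $\tH^1(E \otimes \Omega^{p+1}(p+1))$ because $\tH^1(E) = 0$.
\end{proof}

\section{Lines, points and differential forms}\label{S:forms}

A \emph{configuration of type} $(a,b,j)$ is a disjoint union of $a$ lines, $b$
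points and $j$ pairs of points, where each pair is coplanar with one of the
lines, a different line being used for each pair. These configurations are
parametrized by an irreducible variety. The pairs will be needed only in rank 2.

\begin{prop}\label{P:interpolation}
Let $t$ be sufficiently large and let $Y$ be a general configuration of type
$(a,b,j)$, with $a,\, b \geq 3t^2/25$ and $j \leq t^{3/2}$. Then$\, :$

\emph{(a)} $\sci_Y \otimes W_p(t)$ is good for $0 \leq p \leq 3$$\, ;$

\emph{(b)} if $\chi(\sci_Y(t)) \geq 4$ then $\sci_Y(t)$ is strongly generated.
\end{prop}

We prepare the proof by three lemmata. In them, $p \in \{1,2\}$, $t \geq 5$,
$W := W_p(t)$ and $\ell := \h^0(W_L) = 3t + 3 - p$. Let $\mathbb W$ be the space
of rational sections of $W$. It has dimension 3 over $k(\piii)$, and $\rk A$
denotes the dimension of a $k(\piii)$-subspace $A \subseteq \mathbb W$. For a
$k$-subspace $U \subseteq \tH^0(W)$, put
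\[
\delta_U(A) := \dim_k(U \cap A) - \tfrac{1}{3}\rk A \cdot \dim_k U\, .
\]
We call $U$ \emph{semistable} if $\delta_U(A) \leq 0$ for every $A$. Note that
$\delta_U(0) = \delta_U(\mathbb W) = 0$ and
\begin{equation}\label{E:supermodular}
\delta_U(A + A') + \delta_U(A \cap A') \geq \delta_U(A) + \delta_U(A')\, .
\end{equation}
For a subscheme $X$, write $U(X) := \tH^0(\sci_X \otimes W)$ and
$\delta_X := \delta_{U(X)}$. A disjoint union of lines $X$ is
\emph{independent} if $\tH^1(\sci_X \otimes W) = 0$.

\begin{lemma}\label{L:points}
If $U$ is semistable, $\dim_k U \neq 3b$, and $Z$ consists of $b$ general
points, then $U \ra \tH^0(W_Z)$ has maximal rank.
\end{lemma}

\begin{proof}
Let $U_i \subseteq U$ be the subspace of sections vanishing at $i$ general
points, let $A_i$ be its span in $\mathbb W$, and put $r_i := \rk A_i$. Then
$r_{i+1} \leq r_i$ and $\dim U_{i+1} = \dim U_i - r_i$.

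Suppose that $0 < r_i = r_{i+1} < 3$. Then all the $i$-element subsets of a
general set of $i+1$ points give the same $A_i$. By Lemma~\ref{L:stationary},
$A_i$ is a fixed subspace $A$, independent of the points. Since $U_i$ spans $A$,
each of the $i$ points imposes $r_i$ conditions on $U \cap A$. Hence
$\dim(U \cap A) = ir_i + \dim U_i$, while $\dim U \leq 3i + \dim U_i$. This
gives $\delta_U(A) > 0$, a \emph{contradiction}.

So the sequence $(r_i)$ consists of a string of 3's, of length $i_0$ say,
followed by $(0)$, $(1,0)$, $(2,0)$ or $(2,1,0)$ and then by zeros. Maximal rank
can fail only in the last case and only for $b = i_0 + 1$. But then
$\dim U = 3b$.
\end{proof}

\begin{lemma}\label{L:gain}
If $X'$ is independent and is obtained by adding $c$ lines to $X$, then
$\delta_{X'}(A) \geq \delta_X(A) + c/3$ for every $A$ of rank $1$ or $2$.
\end{lemma}

\begin{proof}
One can assume that $X' = X \cup L$, so that
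$\dim U(X') = \dim U(X) - \ell$. Since $\ell$ is prime to 3, it suffices to show
that the map $\tH^0(W) \cap A \ra \tH^0(W_L)$ has rank at most
$\frac{1}{3}\ell \rk A$. For this one can assume that $A$ is spanned by global
sections and, by semicontinuity, that $L$ is general. Let $\mathscr A \subset W$
be the saturated subsheaf defined by $A$. Then $\mathscr A_L$ is a globally
generated bundle, so $\h^0(\mathscr A_L) = c_1(\mathscr A) + \rk A$. Since $W$
is stable and $\ell = c_1(W) + 3$, this is at most $\frac{1}{3}\ell \rk A$.
\end{proof}

\begin{lemma}\label{L:semistable}
If $X$ is a general union of $a \leq s_p(t) - 2$ lines then $U(X)$ is
semistable.
\end{lemma}

\begin{proof}
For an independent $X$, let $D(X)$ be the set of subspaces $A$ with
$\delta_X(A) > 0$. We view them as points and lines of the projective plane
$\p(\mathbb W)$. By \eqref{E:supermodular}, $D(X)$ contains the line joining any
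two of its points and the intersection of any two of its lines, and each of its
points lies on each of its lines. So its points are collinear and its lines are
concurrent. By Lemma~\ref{L:gain}, $D(X)$ grows with $X$.

The conditions that $D(X)$ have no point, exactly one point, no line or exactly
one line are constructible. Indeed, they can be stated in terms of the existence
of one or two $k$-subspaces of $U(X)$ whose dimensions and spans satisfy given
conditions.

Suppose that the lemma fails. Then either $D(X)$ contains a point for the
general union $X$ of $a$ lines, or it contains a line for the general $X$. Let
$X'$ be a general union of $a$, $a+1$ or $a+2$ lines. It is independent by
Cor.~\ref{C:lines}. Define $B(X') \subset \mathbb W$ as the span of the points
of $D(X')$ in the first case, and as the intersection of its lines in the second
case. Then $B(X')$ has rank 1 or 2 and depends monotonically on $X'$. Hence, for
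some $m \in \{a, a+1\}$, it has the same rank for $m$ and for $m+1$ general
lines.

By Lemma~\ref{L:stationary}, $B(X')$ is then a fixed subspace $B$ for the
general union $X'$ of $m$ lines. Since $B(gX') = gB(X')$, the subspace $B$ is
$\mathrm{GL}(4)$-invariant. It therefore defines a proper nonzero homogeneous
subbundle of $W$. This \emph{contradicts} the irreducibility of $\Omega^p$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{P:interpolation}]
(a) The vanishing of $\tH^2$ and $\tH^3$ is clear. We have to find one
configuration for which $\tH^0(W) \ra \tH^0(W_Y)$ has maximal rank, where
$W = W_p(t)$.

\step{Case 1} $j = 0$.

\vskip2mm

\noindent
For $p \in \{0,3\}$ use Thm.~\ref{T:lines}(a) and the fact that a general point
imposes one condition on any nonzero linear system. Let $p \in \{1,2\}$. One has
\[
\h^0(W) - (s_p(t) - 7)\ell \leq t^2/3 + O(t) < 3b\, .
\]
So the assertion for $a = s_p(t) - 7$ says that the restriction map is
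injective, and this implies the assertion for larger $a$. We can thus assume
that $a \leq s_p(t) - 7$. Let $X$ be the union of the $a$ lines. By
Lemma~\ref{L:points} and Lemma~\ref{L:semistable}, only the case
$\dim U(X) = 3b$ remains.

Let $L$ be one more general line and $U' := U(X \cup L)$. Apply
Lemma~\ref{L:semistable} to $a + 5$ lines, and then Lemma~\ref{L:gain}. One gets
$\delta_{U'}(A) \leq -4/3$ for every $A$ of rank 1 or 2. Consequently, every
subspace of codimension 2 in $U'$ is semistable, and so is every subspace of
$\tH^0(W)$ in which $U'$ has codimension 2. Put $b' := b - t$ if $p = 2$ and
$b' := b - t - 1$ if $p = 1$.

\step{Claim} \emph{There are semistable spaces $U_- \subset U_+$, of dimensions
$3b' - 1$ and $3b' + 1$, and two distinct spaces $U_1$, $U_2$ of dimension $3b'$
between them, such that each $U_i$ is a limit of spaces $U(X \cup \Gamma)$ with
$\Gamma$ a set of $b - b'$ points.}

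\vskip2mm

\noindent
\emph{Indeed}, if $p = 2$ then $\dim U' = 3b' - 1$. Choose two distinct sets
$\Gamma_1$, $\Gamma_2$ of $t$ points of $L$. Take $U_- := U'$,
$U_i := U(X \cup \Gamma_i)$ and $U_+ := U_1 + U_2$.

If $p = 1$ then $\dim U' = 3b' + 1$. Fix $y \in L$ and two tangent vectors
$v_1$, $v_2$ at $y$ spanning the normal space of $L$. Let $\lambda$ be a section
of $W^\vee$ near $y$ which restricts on $L$ to the projection
$W_L \ra \sco_L(t-1)$, the target being trivialized near $y$. Put
$\eta_i(\sigma) := \partial_{v_i}\lambda(\sigma)$. The functionals $\eta_1$,
$\eta_2$ are linearly independent on $U(L)$, because $\sci_L \otimes W$ is
globally generated.

They remain independent when the lines of $X$ are added one by one. To see
this, let $V$ be the space obtained at some stage. By Cor.~\ref{C:lines}, the
conditions imposed by three more general lines form three linearly independent
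subspaces of $V^\vee$. The plane $k\eta_1 + k\eta_2$ cannot meet all three
nontrivially, so it injects into the dual of the next space.

Take $U_+ := U'$, $U_i := U' \cap \Ker \eta_i$ and $U_- := U_1 \cap U_2$. Let
$\Gamma$ consist of $t$ fixed points of $L \setminus \{y\}$ and of a point
$y(\e)$ which tends to $y$ with velocity $v_i$. If $\sigma \in U(X)$ vanishes at
the $t$ fixed points then $\lambda(\sigma)$ vanishes on $L$. So
$\e^{-1}\lambda(\sigma)(y(\e))$ tends to $\eta_i(\sigma)$. The other two
conditions imposed by $y(\e)$ tend to the conditions $\sigma(y) = 0$, which
force $\sigma \in U'$. Hence $U(X \cup \Gamma)$ tends to $U_i$, and the claim is
proven.

\vskip2mm

Let $Z$ consist of $b'$ general points. By Lemma~\ref{L:points}, the kernel of
$U_+ \ra \tH^0(W_Z)$ is 1-dimensional and is not contained in
$U_- = U_1 \cap U_2$. So one of the $U_i$ maps isomorphically onto
$\tH^0(W_Z)$. It follows that $U(X \cup \Gamma \cup Z) = 0$ for some $\Gamma$.

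\step{Case 2} $j > 0$.

\vskip2mm

\noindent
Start with a general configuration of type $(a, b + 2j, 0)$ and create the pairs
one at a time. Let $z$, $z'$ be two points not yet paired and let $V$ be the
space of sections of $W$ vanishing on the configuration with $z'$ removed. $W$
is a subbundle of rank $\leq 3$ of $\bigwedge^pS_1 \otimes \sco(t)$. So the
evaluation map of $V$ attains its generic rank outside some surface of degree
$\leq 3t$. The planes spanned by $z$ and the lines not yet used are distinct,
and there are more than $3t$ of them. One of these planes is not contained in
the surface. Moving $z'$ to a general point of it does not decrease the rank of
$\tH^0(W) \ra \tH^0(W_Y)$.

\vskip2mm

(b) The hypotheses give $a \leq t^2/6 + 107t/150 + O(1)$, while
$s_1(t) = t^2/6 + 13t/18 + O(1)$. Since $107/150 < 13/18$, one has
$a + 2m + 1 \leq s_1(t)$, where $m := \lceil \sqrt{t}\, \rceil$. Let $X$ be a
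general union of $a$ lines and let $X'$ be its union with general lines
$L_0, \ldots , L_{2m}$.

A general plane containing a line of $X$ cuts on $L_{2i-1} \cup L_{2i}$ a pair
of points coplanar with that line. In this way one constructs a configuration
$Y'$ of type $(a,0,j)$, with $X \subseteq Y' \subset X'$, having at most $t$
points on each $L_i$ and none on $L_0$. Let $x \in L_0$. The quotients of
$\sci_{Y'}(t)$ and $\sci_{Y' \cup \{x\}}(t)$ by $\sci_{X'}(t)$ are direct sums
of line bundles of degree $\geq 0$ on the lines $L_i$. By Cor.~\ref{C:lines},
both sheaves are strongly generated. Now apply Lemma~\ref{L:trisecant}.
\end{proof}

\section{Elementary transformations along rational curves}\label{S:component}

We work in the algebraic stack of coherent sheaves on $\piii$. A sheaf $\sce$
with $\Ext^2(\sce,\sce) = 0$ is a smooth point of it, so it lies on a unique
irreducible component. Let $F$ be a direct sum of $r$ line bundles. For a line
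bundle $\scq$ on a nonsingular rational curve $C \subset \piii$ and an
epimorphism $q \colon F \ra \scq$, put
\[
K := \Ker(F_C \ra \scq)\, ,\qquad \scn := \scq^{-1} \otimes \det N_C \simeq
\sce xt^2(\scq , \sco)\, ,
\]
where $N_C$ is the normal bundle. Recall that $\tH^1(N_C) = 0$.

\begin{lemma}\label{L:unobstructed}
Let $C_1, \ldots , C_m$ be nonsingular rational curves whose union is nodal.
Assume that the intersection $D_i$ of $C_i$ with the other curves consists of at
most one point. Let $\scq_i$ be a line bundle on $C_i$ and let $\sce$ be the
kernel of an epimorphism $F \ra \bigoplus \scq_i$. If
\[
\tH^1(K_i^\vee \otimes \scq_i) = 0 \quad \text{and} \quad
\tH^1(K_i \otimes \scn_i(-D_i)) = 0 \quad \text{for all } i\, ,
\]
then $\Ext^2(\sce,\sce) = 0$ and there is a natural surjection
\[
\Ext^1(\sce,\sce) \lra {\textstyle \bigoplus}\,
\tH^0(K_i \otimes \scn_i(-D_i))\, .
\]
\end{lemma}

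\begin{proof}
Locally, $\sce$ is a direct sum of sheaves of the form $\sco$ and $\sci_{C_i}$,
so it has homological dimension $\leq 1$. The exact sequence
\[
0 \lra \sch om(\sce,\sce) \lra \sch om(F,F) \lra
{\textstyle \bigoplus}\, K_i^\vee \otimes \scq_i \lra 0
\]
gives $\tH^2(\sch om(\sce,\sce)) = 0$. Next,
$\sce xt^1(\sce,\sce) \simeq \sce xt^1(\sce,\sco) \otimes \sce \simeq
\bigoplus \scn_i \otimes \sce$. The image of $\sce_{C_i} \ra F_{C_i}$ is
$K_i(-D_i)$. Its kernel
$\mathscr{T}\!or_1(\bigoplus \scq_l , \sco_{C_i})$ is the direct sum of
$N_{C_i}^\vee \otimes \scq_i$ and a sheaf of finite length. One gets exact
sequences
\[
0 \lra N_{C_i} \oplus (\text{finite length}) \lra \scn_i \otimes \sce \lra
K_i \otimes \scn_i(-D_i) \lra 0\, .
\]
Both assertions follow from the local-to-global spectral sequence.
\end{proof}

\begin{lemma}\label{L:smoothing}
In Lemma~\emph{\ref{L:unobstructed}}, assume that $m = 1$ and that
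$K \otimes \scn$ has a nowhere vanishing section $\xi$. Then $\sce$ is the flat
limit of a one-parameter family of vector bundles $E_\e$ such that, for
$0 < j < r$, the bundles $\bigwedge^jE_\e$ have the flat limit
\[
\scl_j := \{\omega \in {\textstyle \bigwedge}^jF \ : \
\xi \wedge (q \lrcorner\, \omega_C) = 0\}\, .
\]
In particular, the bundles $E_\e^\vee$ specialize to
$\Ker(\xi^\vee \colon F^\vee \ra \scn)$.
\end{lemma}

\begin{proof}
Choose a deformation $\widetilde\sce$ of $\sce$ over a nonsingular curve, with
local parameter $\e$, whose Kodaira-Spencer class maps to $\xi$. Let
$u = v = 0$ be local equations of $C$. Then $\sce$ is locally the cokernel of
$(u,v,0) \colon \sco \ra 2\sco \oplus (r-1)\sco$, and $\widetilde\sce$ is the
cokernel of $(u',v',\e g)$, where $u'$, $v'$, $g$ lift $u$, $v$, $\xi$. Taking
$g$ as a basis vector, one gets
$\widetilde\sce \simeq \scg \oplus (r-2)\sco$, with $\scg$ the cokernel of
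$(u',v',\e)$. The sheaf $\scg$ is reflexive of rank 2, it is locally free where
$\e \neq 0$, and its special fibre is $\sci_C \oplus \sco\xi$.

So $(\bigwedge^j\widetilde\sce)^{\vee\vee}$ is locally the direct sum of a free
sheaf and of $\scg \otimes \bigwedge^{j-1}((r-2)\sco)$. It is therefore flat,
with special fibre $\scl_j$. The last assertion is the case $j = r - 1$.
\end{proof}

\begin{lemma}\label{L:limits}
Let $T \subset \piii$ be a nodal curve whose connected components $T_l$ have
arithmetic genus $0$. Let $\scq_0$ be a direct sum of line bundles, one on each
irreducible component of $T$, and of sheaves $\sco_{\{y\}}$ with $y \in T$.
Assume that $\tH^1(F^\vee \otimes \scq_0) = 0$. Then every epimorphism
$F \ra \scq_0$ is a specialization of epimorphisms $F \ra \bigoplus \scq_l$,
where the $\scq_l$ are line bundles on disjoint nonsingular rational curves and
$\scq_l$ has the Hilbert polynomial of $(\scq_0)_{T_l}$.
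\end{lemma}

\begin{proof}
By the vanishing of $\tH^1$, the epimorphism extends to any small flat
deformation of $\scq_0$. Now, $\scq_0$ is the graded sheaf associated to a
filtration of a line bundle on $T$: filter a line bundle of suitable multidegree
by vanishing on the successive components, and then by vanishing at the points
$y$. So $\scq_0$ deforms to this line bundle. Since $\tH^1(\sco_T(1)) = 0$, the
curve $T$ is smoothable in $\piii$ by \cite[Cor.~1.2]{hh3}. The line bundle is
defined by a divisor supported at nonsingular points, so it extends to the
smoothing after a base change.
\end{proof}

From now on $r, c_1, c_2, c_3$ are as in Theorem~\ref{T:main} and $\Delta$ is
sufficiently large. After a twist, we can assume that $-r < c_1 \leq 0$. Put
$\mu := c_1/r$ and
\[
F := {\textstyle \bigoplus}_{i=1}^r\sco(d_i)\, ,\qquad
0 = d_1 \geq \cdots \geq d_r \geq -1\, ,\quad {\textstyle \sum} d_i = c_1\, .
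\]
Write $\chi(F(t)) - P(t) = nt + \kappa$. Both $n$ and $\kappa$ are integers,
because $c_3 \equiv c_1c_2 \pmod 2$. From \eqref{E:rr} one gets
\begin{equation}\label{E:nkappa}
n = \Delta + O(1) = \frac{r\tau^2}{6} + O(\tau)\, ,\qquad
\kappa = (2 + \mu)n - \frac{\Theta}{2} + O(1)\, ,
\end{equation}
and $\kappa = (2 + \mu)n$ if $r = 2$. Let $\mathcal F$ be the family of kernels
of epimorphisms $F \ra \scq$, where $\scq$ is a line bundle of degree
$\kappa - 1$ on a nonsingular rational curve $C$ of degree $n$. It is nonempty
and irreducible, and its members have Hilbert polynomial $P$.

\begin{prop}\label{P:component}
$\mathcal F$ is contained in a unique irreducible component $\mathcal M$. The
general member $E$ of $\mathcal M$ is a stable vector bundle with
$\Ext^2(E,E) = 0$. Up to a twist, $E^\vee$ is the general member of the
component attached in the same way to the Chern classes of $E^\vee$.
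\end{prop}

\begin{proof}
One has $\deg(\det N_C) = 4n - 2$. By \eqref{E:nkappa} and the inequality
$|\Theta| \leq \Delta/2$, each summand of $F^\vee \otimes \scq$ and of
$F \otimes \scn$ has degree $\geq 3n/4 + O(1)$, and both bundles have degree
$\geq 7rn/4 + O(1)$. In particular $K^\vee \otimes \scq$, which is the quotient
of $F^\vee \otimes \scq$ by $\sco_C$, is globally generated.

If $r = 2$ then $K \otimes \scn \simeq \sco_C$, so Lemma~\ref{L:unobstructed}
and Lemma~\ref{L:smoothing} apply. The general member of $\mathcal F$ has no
nonzero section, hence $E$ is stable. Moreover, $E^\vee$ is a twist of $E$.

Assume that $r \geq 3$. Put $m_j := \lceil j\mu \rceil$ and
$\nu := \sum_{j=1}^{r-1}\h^0((\bigwedge^jF)(-m_j))$. Let $D$ be a divisor of
degree $\nu + 1$ on $C$. Lemma~\ref{L:binary}, applied to the morphisms
$F \otimes \scn(-D) \ra (\det N_C)(-D)$, shows that for general $q$
\begin{equation}\label{E:positive}
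\tH^1(K \otimes \scn(-D)) = 0\, .
\end{equation}
So $K \otimes \scn$ is globally generated of rank $\geq 2$, and its general
section $\xi$ vanishes nowhere. The two lemmata apply again, and produce
unobstructed bundles $E_\e$ in a well defined component $\mathcal M$.

\step{Claim 1} \emph{For general $(C,q,\xi)$, the bundles $E_\e$ are stable.}

\vskip2mm

\noindent
\emph{Indeed}, consider triples formed by a point $x \in \piii$, a linear form
$q_x$ on the fibre of $F$ at $x$, and a vector $\xi_x \in \Ker q_x$. The
operators $\xi_x \otimes q_x$ span $\mathfrak{sl}_r$, which annihilates no
nonzero element of $\bigwedge^jk^r$ for $0 < j < r$. Hence no nonzero section
$\omega$ of $(\bigwedge^jF)(-m_j)$ satisfies
$\xi_x \wedge (q_x \lrcorner\, \omega(x)) = 0$ for $\nu$ general triples.

Since $n$ is large, $C$ can be drawn through $\nu$ general points, and $q$ can
be given general values at them. By \eqref{E:positive}, the same holds for
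$\xi$. So $\tH^0(\scl_j(-m_j)) = 0$. By Lemma~\ref{L:smoothing},
$\tH^0((\bigwedge^jE_\e)(-m_j)) = 0$ for $0 < j < r$, and this implies
stability.

\step{Claim 2} \emph{For general $\xi$, the sheaf
$\Ker(\xi^\vee \colon F^\vee \ra \scn)$ satisfies the hypotheses of
Lemma~\emph{\ref{L:unobstructed}}.}

\vskip2mm

\noindent
\emph{Indeed}, the first vanishing holds because $F \otimes \scn$ is globally
generated. The second one says that the composite map
\[
\tH^0(F^\vee \otimes \scq) \lra \tH^0(K^\vee \otimes \scq)
\overset{\xi}{\lra} \tH^0(\det N_C)
\]
is surjective. The first arrow is surjective because $\tH^1(\sco_C) = 0$, and
the second one by Lemma~\ref{L:binary}.

\vskip2mm

Up to a twist, the sheaf in Claim 2 belongs to the family $\mathcal F$ attached
to the dual Chern classes. By Lemma~\ref{L:smoothing}, the bundles $E_\e^\vee$
lie in the corresponding component. They are unobstructed, so duality exchanges
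the general members of the two components.
\end{proof}

\begin{prop}\label{P:reduction}
Theorem~\emph{\ref{T:main}} and Cor.~\emph{\ref{C:main}} follow from these two
assertions$\, :$
\begin{enumerate}
\item[(A)] for each $p \in \{0,1,2,3\}$, $\mathcal M$ contains a sheaf $\sce$
such that $\sce \otimes W_p(\tau)$ is good$\, ;$
\item[(B)] if $P(\tau) \geq r + 3$ then $\mathcal M$ contains a sheaf $\sce$
such that $\sce(\tau)$ is strongly generated.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be general in $\mathcal M$. By Prop.~\ref{P:component}, the moduli space
is smooth at $E$, of dimension $1 - \chi(E \otimes E^\vee) = 4r\Delta - r^2 + 1$.
From the members of $\mathcal F$, $E$ inherits the following vanishings:
$\tH^2(E(t)) = 0$ if $nt + \kappa \geq 0$, $\tH^1(E(t)) = 0$ if
$nt + \kappa < 0$, and $\tH^3(E(t)) = 0$ if $t \geq -2$.

By (A), the four bundles $E \otimes W_p(\tau)$ are good. Since
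$e_3 \leq 0 < e_0$, one has $\tH^0(E(\tau - 1)) = 0$ and $\tH^1(E(\tau)) = 0$.
So $E(\tau)$ is 1-regular, and Lemma~\ref{L:koszul} gives (iii).

If $\tH^0(E(t)) \neq 0$ then $t \geq \tau$, so the other cohomology groups of
$E(t)$ vanish. Applying this to $E^\vee$ and using Serre duality, one gets the
same conclusion if $\tH^3(E(t)) \neq 0$. We saw above that $\tH^1(E(t))$ and
$\tH^2(E(t))$ are never both nonzero. This proves (ii).

For $t > \tau$, $E(t)$ is globally generated by regularity, and
$P(t) \geq r + 3$. Consider $t = \tau$. By \eqref{E:nkappa}, the first three
power sums of the Chern roots of $E(\tau)$ are $r\tau + O(1)$,
$\frac{2}{3}r\tau^2 + O(\tau)$ and $O(\tau^2)$. So the degree 3 term of
$c(E(\tau))^{-1}$ is $-\frac{1}{6}r^2(r+2)\tau^3 + O(\tau^2) \neq 0$. Hence, if
a bundle with the Chern classes of $E(\tau)$ is globally generated, the kernel
of its evaluation morphism has rank $\geq 3$. Together with (B), this gives (i).

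The inequality in Cor.~\ref{C:main} is equivalent to $P(0) \geq r + 3$. As a
function of $x$, the polynomial \eqref{E:rr} is negative at $1$ and convex for
$x \geq 0$. So $c_1 \geq 0$ and $P(0) > 0$ imply $\tau \leq 0$, and the
corollary follows from what has just been proven.
\end{proof}

The next lemma provides the numbers of lines and points of each colour. Let
$\rho$ be the rank of $W_p$.

\begin{lemma}\label{L:numbers}
Let $\chi_1, \ldots , \chi_r$ and $m$ be integers with $\chi_i = e_p/r + O(1)$
and $\sum \chi_i = e_p + \rho m$. There exist integers $a_i$, $b_i$ such
that$\, :$

\emph{(a)} $\sum a_i = n$ and $\sum ((1 + d_i)a_i + b_i) + m = \kappa$$\, ;$

\emph{(b)} $\chi(\sci_{Y_i} \otimes W_p(\tau + d_i)) = \chi_i$ for any disjoint
union $Y_i$ of $a_i$ lines and $b_i$ points$\, ;$

\emph{(c)} $a_i = \tau^2/6 + O(\tau)$ and $b_i = (n - \Theta/2)/r + O(\tau)$. In
particular, $b_i$ lies between $\tau^2/8$ and $5\tau^2/24$, up to $O(\tau)$.

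\noindent
If $r = 2$ one can also achieve that $a_2 \leq a_1 \leq b_2$.
\end{lemma}

\begin{proof}
Put $W := W_p(\tau)$, $h_i := \h^0(W(d_i))$ and
$\ell_i := c_1(W) + \rho(1 + d_i)$. Note that $\ell_i$ is prime to $\rho$.
Choose integers
\[
a_i = \frac{n}{r} + \frac{\tau}{3}(d_i - \mu) + O(1)\, ,
\]
with sum $n$, such that $b_i := (h_i - a_i\ell_i - \chi_i)/\rho$ is an integer
for $i < r$. Then (b) holds. The relation
$\sum h_i - e_p = \chi(\scq \otimes W) = \rho\kappa + nc_1(W)$ gives (a), and
shows that $b_r$ is an integer too.

If $d_i = 0$ and $d_l = -1$ then $h_i - h_l = \rho\tau^2/2 + O(\tau)$, and
\[
a_i\ell_i - a_l\ell_l = (a_i - a_l)\ell_i + \rho a_l =
\rho\tau^2/3 + \rho\tau^2/6 + O(\tau)\, .
\]
So any two of the $b_i$ differ by $O(\tau)$. By (a) and \eqref{E:nkappa}, their
sum is $n - \Theta/2 + O(\tau)$. This gives (c). If $r = 2$ then
$b_2 - a_1 = O(\tau)$, and replacing $(a_1,a_2)$ by $(a_1 + 3, a_2 - 3)$
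increases $b_2$ by at least $3(\tau - 1)$. A bounded number of such steps gives
the last assertion.
\end{proof}

By (c), Prop.~\ref{P:interpolation} applies to configurations with these numbers
of lines and points. We call \emph{balanced} the choice in which $m = 0$ and
each $\chi_i$ equals $\lfloor e_p/r \rfloor$ or $\lceil e_p/r \rceil$. In this
case the $\chi_i$ are all $\geq 0$ or all $\leq 0$.

\section{The case $r \geq 3$}\label{S:r3}

\begin{prop}\label{P:r3}
Assertions \emph{(A)} and \emph{(B)} hold if $r \geq 3$.
\end{prop}

\begin{proof}
Let $\chi_i$, $a_i$, $b_i$ and $m \geq 0$ be as in Lemma~\ref{L:numbers}.

\step{Construction} Consider a chain $T$ of $n$ lines, each meeting the next.
Give $a_i$ of them the colour $i$, in such a way that adjacent lines have
different colours. This is possible because $a_i < n/2$. Set aside $m$ of the
lines and choose a point $y_j$ on each of them. We say that $y_j$ is
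\emph{visible} to the colours other than that of its line. For each $i$, choose
$b_i$ of the remaining lines, none of colour $i$, and put a point of colour $i$
on each. This is possible because $b_i < n - a_i - m$.

With the colours fixed, these data vary in an irreducible family, and we take
them general. Let $Y_i$ be the union of the lines and points of colour $i$.

\emph{For each $i$, the union of $Y_i$ and of the points visible to $i$ is a
general configuration without pairs.} Indeed, start with a general configuration
and draw the other lines in the order of the chain. Each of them has to pass
through at most one given point and to meet at most two lines already drawn,
which is always possible. One then chooses the remaining points on their lines.

Consider an epimorphism
\[
F \lra {\textstyle \bigoplus}_i\, \sco_{Y_i}(d_i) \oplus
{\textstyle \bigoplus}_j\, \sco_{\{y_j\}}
\]
whose first component is the direct sum of the restriction maps. By
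Lemma~\ref{L:numbers}(a) and Lemma~\ref{L:limits}, its kernel $\sce$ belongs to
$\mathcal M$.

\vskip2mm

For the balanced choice, $\sce = \bigoplus \sci_{Y_i}(d_i)$. So
Prop.~\ref{P:interpolation}(a) gives (A). If $P(\tau) \geq 4r$,
Prop.~\ref{P:interpolation}(b) gives (B).

It remains to prove (B) when $r + 3 \leq P(\tau) < 4r$. Take $p = 0$,
$\chi_i = N := r + 12$ for all $i$, and $m = rN - P(\tau)$. Set aside at most
$N$ lines of each colour. Put $\scg_i := \sci_{Y_i}(\tau + d_i)$,
$\scg := \bigoplus \scg_i$ and $V_i := \tH^0(\scg_i)$, so that $\dim V_i = N$.
If $y_j$ is visible to $i$, let $v_{ij} \in V_i^\vee$ be evaluation at $y_j$. By
Prop.~\ref{P:interpolation}, for each $i$:
\begin{enumerate}
\item[(1)] any $N$ or fewer of the $v_{ij}$ are linearly independent;
\item[(2)] if $\Gamma$ consists of at most $N - 4$ points visible to $i$, then
$\sci_\Gamma\scg_i$ is strongly generated.
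\end{enumerate}
The sheaf $\sce(\tau)$ is the kernel of a morphism
$\scg \ra \bigoplus \sco_{\{y_j\}}$, given at $y_j$ by
$\sum_i \lambda_{ij}v_{ij}$. Here $i$ runs through the colours to which $y_j$ is
visible, and the scalars $\lambda_{ij} \neq 0$ are at our disposal. Assertion
(B) is a consequence of the following claim.

\step{Claim} \emph{For general $(\lambda_{ij})$, one has
$\tH^1(\fm_x\sce(\tau)) = 0$ for every $x \in \piii$.}

\vskip2mm

\noindent
\emph{Indeed}, suppose that this fails at $x$. Then
$\bigoplus V_i \ra \tH^0(\scg/\fm_x\sce(\tau))$ is not surjective. So there are
a linear form $\phi = (\phi_i)$ on the stalk of $\scg/\fm_x\sce(\tau)$ at $x$,
and scalars $\gamma_j$ indexed by the points $y_j \neq x$, not all zero, such
that
\begin{equation}\label{E:relation}
\phi_i + {\textstyle \sum}_{j \in J_i}\gamma_j\lambda_{ij}v_{ij} = 0
\ \text{ on } V_i\, ,\qquad i = 1, \ldots , r\, .
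\end{equation}
Here $J := \{j : \gamma_j \neq 0\}$, and $J_i$ is the set of $j \in J$ with
$y_j$ visible to $i$.

Suppose that $|J_i| \leq N - 5$. Let $\Gamma$ consist of the $y_j$ with
$j \in J_i$, together with $x$ if $x$ is one of the points visible to $i$. Near
$x$ one has $\sci_\Gamma\scg_i \subset \sce(\tau)$, so $\phi_i$ vanishes on
$\fm_x\sci_\Gamma\scg_i$. By (2), $\tH^1(\fm_x\sci_\Gamma\scg_i) = 0$. Hence
\eqref{E:relation} forces $\phi_i = 0$ and $J_i = \emptyset$.

It follows that $J \neq \emptyset$. So at most one $J_i$ is empty, and the
others have at least $N - 4$ elements.

Now fix $J$ and count parameters. The fibre $\scg/\fm_x\scg$ has dimension $r$
off $T$, dimension $r + 1$ at all but finitely many points of $T$, and dimension
at most $r + 3$ everywhere. So the triples $(x,\phi,\gamma)$ with $x$ different
from all the $y_j$ depend, up to a common scalar factor, on at most
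$r + 2 + |J|$ parameters. If $x = y_{j_0}$, we regard the $\lambda_{ij_0}$ as
fixed. The stalk of $\scg/\fm_x\sce(\tau)$ then has length $r + 4$, so there are
$r + 3 + |J|$ parameters, and $|J| \leq m - 1$. In both cases the number of
parameters is at most
\[
\min(r + 3 + |J|\, ,\ r + 2 + m)\, .
\]
For a given triple, \eqref{E:relation} is a system of affine linear equations
in the $\lambda_{ij}$ with $j \in J$. By (1), its rank is
$e := \sum_i \min(|J_i|, N)$.

If $|J_i| \geq N$ for all $i$ then $e = rN = m + P(\tau) \geq r + 3 + m$.
Otherwise, let $J_i$ be the smallest of the sets. One has $|J| \leq |J_i| + N$,
and there are at least two other colours, so
\[
e \geq |J_i| + 2(N - 4) \geq |J| + N - 8 = r + 4 + |J|\, .
\]
Thus $e$ always exceeds the number of parameters. The $(\lambda_{ij})$ for which
a relation \eqref{E:relation} exists are therefore not dense, and the claim is
proven.
\end{proof}

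\section{The case $r = 2$}\label{S:r2}

Here $F = \sco \oplus \sco(c_1)$ with $c_1 \in \{0,-1\}$, $n = c_2$, and $c_1n$
is even. With only two colours, a single chain leaves no freedom in distributing
the points, so we use disconnected curves.

\begin{lemma}\label{L:partition}
Let $C_1, \ldots , C_m$ be disjoint nonsingular rational curves of total degree
$n$, and let $\scq_i$ be a line bundle on $C_i$ with
$\chi(\scq_i) = (2 + \mu)\deg C_i$. The kernel of any epimorphism
$F \ra \bigoplus \scq_i$ is unobstructed and belongs to $\mathcal M$.
\end{lemma}

\begin{proof}
One has $K_i \otimes \scn_i \simeq \sco_{C_i}$ and
$K_i^\vee \otimes \scq_i \simeq \det N_{C_i}$. So Lemma~\ref{L:unobstructed}
applies, and it still applies if $C_1$ and $C_2$ meet in one node. For fixed
degrees, the kernels in the statement form an irreducible family.

Let $\sce$ be a kernel for which $C_1$ and $C_2$ meet. Moving $C_1$ off $C_2$,
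one sees that $\sce$ lies in the closure of this family. By
Lemma~\ref{L:limits}, it also lies in the closure of the family in which $C_1$
and $C_2$ are replaced by a single curve. Since $\sce$ is unobstructed, the two
families lie in the same component. Use induction on $m$.
\end{proof}

\begin{prop}\label{P:r2}
Assertions \emph{(A)} and \emph{(B)} hold if $r = 2$.
\end{prop}

\begin{proof}
Take the balanced choice in Lemma~\ref{L:numbers}, with
$a_2 \leq a_1 \leq b_2$. Put $j := b_2 - a_1 = O(\tau)$. Below, the letter $L$
denotes lines of colour 1 and $M$ denotes lines of colour 2. We use four kinds
of blocks:
\begin{enumerate}
\item[(I)] two meeting lines $L$, $M$, with a point of colour 2 on $L$ and a
point of colour 1 on $M$;
\item[(II)] two meeting lines $L$, $M$, with two points of colour 2 on $L$;
\item[(III)] if $c_1 = 0$, a line $L$ with a point of colour 2 on it;
\item[(IV)] if $c_1 = -1$, three disjoint lines $L_1$, $L_2$, $L_3$ meeting a
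line $M$, with a point of colour 2 on each $L_i$.
\end{enumerate}
Take $a_1 - a_2$ blocks (III) if $c_1 = 0$, and $(a_1 - a_2)/2$ blocks (IV) if
$c_1 = -1$. Add $j$ blocks (II), and enough blocks (I) to reach $n$ lines. Choose
all the blocks general, and let $Y_i$ be the union of the lines and points of
colour $i$.

The sheaf $\sco_{Y_1} \oplus \sco_{Y_2}(c_1)$ has Euler characteristic
$(2 + \mu)d$ on each block of degree $d$. By Lemma~\ref{L:limits} and
Lemma~\ref{L:partition},
\[
\sce := \sci_{Y_1} \oplus \sci_{Y_2}(c_1)
\]
belongs to $\mathcal M$. There are $a_i$ lines of colour $i$ and $b_2$ points of
colour 2. By Lemma~\ref{L:numbers}(a), there are then $b_1$ points of colour 1.

In each block, the lines and points of one colour can be prescribed in general
position, with one exception: in a block (II) the two points have to be coplanar
with $M$. So $Y_1$ is a general configuration of type $(a_1,b_1,0)$ and $Y_2$ is
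a general configuration of type $(a_2, b_2 - 2j, j)$. Assertion (A) follows from
Prop.~\ref{P:interpolation}(a). Finally,
\[
P(\tau) = \tfrac{1}{3}(\tau + 2 + \mu)
\bigl((\tau + 1)(\tau + 3 + c_1) - 3n\bigr)\, ,
\]
and the last factor is a positive integer. So $P(\tau) \geq 8$, hence
$\chi_1, \chi_2 \geq 4$ for $p = 0$, and (B) follows from
Prop.~\ref{P:interpolation}(b).
\end{proof}

\begin{remark}\label{R:thooft}
Let $c_1 = 0$ and let $X$ be the union of disjoint lines $L_0, \ldots , L_n$.
The 't~Hooft instantons are the locally free extensions of $\sci_X(1)$ by
$\sco(-1)$. The extension with class
$(1,0, \ldots ,0) \in \Ext^1(\sci_X(1),\sco(-1)) \simeq k^{n+1}$ is the kernel
of the composite epimorphism
$2\sco \ra \sci_{L_0}(1) \ra \bigoplus_{i \geq 1}\sco_{L_i}(1)$. By
Lemma~\ref{L:partition}, $\mathcal M$ is therefore the component containing the
't~Hooft instantons. For its general member $E$ and for large $n$, the twist
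$E(t)$ is globally generated as soon as it has a nonzero section, that is,
exactly when $t > \sqrt{3n+1} - 2$.
\end{remark}

\appendix
\section{Auxiliary results}\label{A:aux}

\begin{lemma}\label{L:stationary}
Let $V$ be an irreducible variety and let $B$ be a symmetric function, with
values in a set, on a symmetric dense open subset of $V^m$. Assume that $B$
takes the same value on all the $m$-element subtuples of a general point of
$V^{m+1}$. Then $B$ is constant on a dense open subset of $V^m$.
\end{lemma}

\begin{proof}
If $(x,x') \in V^m \times V^m$ is general, one passes from $x$ to $x'$ by
changing one entry at a time, so $B(x) = B(x')$. Now fix a general $x'$.
\end{proof}

\begin{lemma}\label{L:binary}
Let $G$ be a vector bundle and $M$ a line bundle on $\p^1$. Assume that $G$ and
$G^\vee \otimes M$ are globally generated and that $\deg G \geq \deg M$. Then a
general morphism $G \ra M$ is surjective on global sections.
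\end{lemma}

\begin{proof}
One has $G \simeq \bigoplus \sco_{\p^1}(g_i)$ with $0 \leq g_i \leq d := \deg M$
and $\sum g_i \geq d$. Cover $[0,d]$ by subintervals
$[\alpha_i, \alpha_i + g_i]$ with $\alpha_i$ integers, and use the morphism
defined by the monomials $u^{\alpha_i}v^{d - g_i - \alpha_i}$.
\end{proof}

\begin{lemma}\label{L:trisecant}
Let $Y \subset \piii$ be a disjoint union of lines and points, and let
$x \notin Y$. Assume that $\sci_Y(t)$ and $\sci_{Y \cup \{x\}}(t)$ are strongly
generated, and put $N := \h^0(\sci_Y(t))$. If $Z$ consists of $b \leq N - 4$
general points then $\sci_{Y \cup Z}(t)$ is strongly generated.
\end{lemma}

\begin{proof}
The sections of $\sci_Y(t)$ define a morphism $f$ from the blow-up of $\piii$
along $Y$ to $\p^{N-1}$. Its fibre through $x$ is the reduced point $x$. So $f$
is birational onto a nondegenerate threefold $V$.

One can assume that $b \geq 1$. Any $N - 3$ general points of $V$ span a general
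linear subspace of codimension 3. This subspace meets $V$ transversely, at
points over which $f$ is an isomorphism. By the general position theorem
\cite[Ch.~III, \S 1]{acgh}, any $N - 3$ of the intersection points are linearly
independent. So the span of $f(Z)$ meets $V$ only in $f(Z)$, as a scheme.

Hence the sections of $\sci_{Y \cup Z}(t)$ have base scheme $Z$ on the blow-up.
Since they have no base point on the exceptional divisor, they generate the
conormal bundle of $Y$. They therefore generate $\sci_{Y \cup Z}(t)$. The higher
cohomology vanishes because $Z$ imposes independent conditions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{acm} C. Anghel, I. Coand\u{a} and N. Manolache, \emph{Globally
generated vector bundles with $c_1 = 5$ on $\piii$}, arXiv:1805.11336.

\bibitem{acm4} C. Anghel, I. Coand\u{a} and N. Manolache, \emph{Four generated
$4$-instantons}, arXiv:1604.01970.

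\bibitem{acgh} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris,
\emph{Geometry of Algebraic Curves, Vol.~I}, Springer, 1985.

\bibitem{bgj} A. Bertram, T. Goller and D. Johnson, \emph{Le Potier's strange
duality, quot schemes, and multiple point formulas for del Pezzo surfaces},
preprint, 2016.

\bibitem{bc} A. T. Blomenhofer and A. Casarotti, \emph{Nondefectivity of
invariant secant varieties}, arXiv:2312.12335.

\bibitem{ch} I. Coskun and J. Huizenga, \emph{Brill-Noether theorems and
globally generated vector bundles on Hirzebruch surfaces}, Nagoya Math. J.
\textbf{238} (2020), 1--36.

\bibitem{gh} L. G\"{o}ttsche and A. Hirschowitz, \emph{Weak Brill-Noether for
vector bundles on the projective plane}, in: Algebraic Geometry (Catania, 1993/
Barcelona, 1994), Dekker, 1998, 63--74.

\bibitem{hh1} R. Hartshorne and A. Hirschowitz, \emph{Droites en position
g\'{e}n\'{e}rale dans l'espace projectif}, Lecture Notes in Math. \textbf{961},
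Springer, 1982, 169--188.

\bibitem{hh2} R. Hartshorne and A. Hirschowitz, \emph{Cohomology of a general
instanton bundle}, Ann. Sci. \'{E}c. Norm. Sup. (4) \textbf{15} (1982),
365--390.

\bibitem{hh3} R. Hartshorne and A. Hirschowitz, \emph{Smoothing algebraic space
curves}, Lecture Notes in Math. \textbf{1124}, Springer, 1985, 98--131.

\bibitem{hs} A. Hirschowitz and C. Simpson, \emph{La r\'{e}solution minimale de
l'id\'{e}al d'un arrangement g\'{e}n\'{e}ral d'un grand nombre de points dans
$\p^n$}, Invent. Math. \textbf{126} (1996), 467--503.

\bibitem{ida} M. Id\`{a}, \emph{On the homogeneous ideal of the generic union of
lines in $\piii$}, J. Reine Angew. Math. \textbf{403} (1990), 67--153.

\bibitem{jmt} M. Jardim, D. Markushevich and A. S. Tikhomirov, \emph{New
divisors in the boundary of the instanton moduli space}, Mosc. Math. J.
\textbf{18} (2018), 117--148.

\bibitem{ra1} O. Rahavandrainy, \emph{R\'{e}solution des fibr\'{e}s instantons
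g\'{e}n\'{e}raux}, C. R. Acad. Sci. Paris S\'{e}r. I Math. \textbf{325} (1997),
189--192.

\bibitem{ra2} O. Rahavandrainy, \emph{R\'{e}solution des fibr\'{e}s
g\'{e}n\'{e}raux stables de rang $2$ sur $\piii$ de classes de Chern $c_1 = -1$,
$c_2 = 2p \geq 6$~: I}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{19} (2010),
231--267.

\end{thebibliography}

\end{document}
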